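\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\scri}{\mathscr{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{a^{\dagger}}

\title{Scattering Amplitudes from Carrollian Axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bagchi, Banerjee, Basu and Dutta proposed that the time-dependent correlators of a 3d Carrollian CFT are 4d scattering amplitudes in the modified Mellin basis. This dictionary is normally set up by assuming a Fock space of bulk particles. We derive it from the boundary, for any number of insertions and without a Lagrangian or perturbation theory. Consider a unitary Carrollian CFT with positive energy and a unique vacuum, whose primaries commute at distinct points of the celestial sphere. We prove that its Hilbert space is a Fock space of 4d massless particles of finite helicity. Every primary is the sum of a modified Mellin transform of creation and annihilation operators and a bilinear that conserves particle number. This classifies all such theories. Two of them on one Hilbert space, for past and future null infinity, determine a unitary Poincar\'e invariant $S$-matrix, and their mixed correlators are its modified Mellin transform. We also construct a unitary, local, exactly conformal Carrollian scalar whose connected $n$-point functions are finite and non-zero for all $n\geq2$.
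\end{abstract}

\section{Introduction}

A holographic theory is expected to explain where the degrees of freedom of the bulk come from. In asymptotically flat spacetime this means that particles, their Fock space and their $S$-matrix should follow from principles stated on the boundary. Celestial holography approaches the problem through a Mellin transform of amplitudes to the celestial sphere \cite{PSS}. Carrollian holography works on all of null infinity $\scri$, where the Poincar\'e group acts as the global conformal Carroll group.

\medskip

The two approaches were linked in \cite{BBBD,DFHR}. Bagchi, Banerjee, Basu and Dutta \cite{BBBD} found that Carrollian two-point functions have a time-independent branch and a time-dependent, ultralocal one. They proposed that correlators in the second branch are the modified Mellin amplitudes of \cite{Banerjee}. Their evidence came from transformation laws, two- and three-point functions and a free scalar. They left open which Carrollian CFTs describe scattering.

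\medskip

Much has been learnt since; see \cite{Review} for a review. Carrollian primaries have been matched with massless representations \cite{NW}. Low-point solutions of the Ward identities have been classified \cite{BDD,Salzer,Nguyen}, and operator products have been studied \cite{NS}. Carrollian amplitudes have been computed directly \cite{MRY} and as limits of AdS correlators \cite{BDD,ANRY}. These results either are kinematical or start from a bulk theory.

\medskip

A second line of work quantises the boundary theory itself. Local, perturbative, two-derivative models with dynamics turn out to be generalised free \cite{CJPRRS,CDJ1}, and the finite non-Gaussian models of \cite{CDJ1} are neither conformal nor unitary. States of free Carrollian scalars were analysed algebraically in \cite{FPT}. Cotler, Dhivakar and Jensen \cite{CDJ2} used bulk perturbation theory to show that interactions prevent in and out operators from commuting at separated points. A non-perturbative treatment of that question, with the Fock space and the $S$-matrix taken as given, appears in section 5.4 of \cite{Landau}.

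\medskip

In this paper we assume nothing about a bulk. We impose the Carrollian version of the Wightman axioms and find all solutions (Theorem \ref{T1}). Massless particles, their Fock space and the modified Mellin transform come out as conclusions. Under these axioms the proposal of \cite{BBBD} then becomes an equivalence between boundary theories and $S$-matrices, valid at every multiplicity (Theorem \ref{T2}). To our knowledge neither the classification nor the equivalence has been obtained before.

\medskip

Several of our tools are old. Factorisation of the vacuum across the generators of a null surface goes back to Driessler \cite{Driessler}; see also \cite{Wall}. The link between continuous tensor products and Fock spaces is due to Araki and Woods \cite{AW,Araki}. Operators of the form ``creation plus annihilation plus bilinear'' appear in Klauder's ultralocal models \cite{Klauder} and in the theory of infinitely divisible states \cite{Hegerfeldt,Schurmann}. To apply those constructions one needs either tensor factorisation across sharp cuts or positivity of the \emph{connected} correlators. Neither is among our axioms, and our connected correlators may contain derivatives of delta functions. The main new step is Lemma \ref{Lpos}, which derives the missing positivity from the geometry of the 4d light cone.

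\section{Unitary Carroll CFTs}\label{S2}

We use coordinates $(u,z)$ on $\scri=\R\times\Sp$, with $z\in\CC$, and suppress the argument $\bar z$. A second chart is $(u/|z|^2,-1/z)$, and statements at $z=\infty$ refer to it. In signature $(+,-,-,-)$ let
\begin{equation}
q(z)=\big(1+z\bar z,\;z+\bar z,\;-i(z-\bar z),\;1-z\bar z\big).
\end{equation}
We need only the Poincar\'e subgroup $\R^4\rtimes SL(2,\CC)$ of BMS$_4$. Write $gz=(az+b)/(cz+d)$ and $j=cz+d$. A primary of dimension $\D=h+\bar h\in\CC$ and spin $\sigma=h-\bar h\in\frac12\mathbb Z$ obeys
\begin{subequations}\label{cov}
\begin{align}
U(x)\Phi(u,z)U(x)^{-1}&=\Phi\big(u+x\cdot q(z),z\big),\qquad U(x)=e^{iP\cdot x},\\
U(g)\Phi(u,z)U(g)^{-1}&=|j|^{-2\D}\,(j/|j|)^{-2\sigma}\,\Phi\big(u/|j|^2,gz\big).
\end{align}
\end{subequations}

We allow any countable family of primaries that is closed under taking adjoints. Each is smeared with smooth test functions, more precisely sections of the dual line bundle, which decrease rapidly with all derivatives in the Bondi time $u/(1+|z|^2)$. Let $\cT$ be the algebraic direct sum of these test spaces. For $f\in\cT$ we write $\Phi(f)$ for the smeared field and $f^*$ for the conjugate test function of the adjoint field. We write $gf$ for the action of a Poincar\'e transformation, and $f_x$ for a translate. The \emph{angular support} $\Sigma(f)$ is the closure of the projection of $\operatorname{supp}f$ to $\Sp$. Translations preserve it.

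\medskip

A \emph{word} is an ordered list $X=f_1\cdots f_n$, possibly empty. We set
\begin{equation}
X^*=f_n^*\cdots f_1^*,\qquad \Phi(X)=\Phi(f_1)\cdots\Phi(f_n),\qquad W(X)=\la\Omega,\Phi(X)\Omega\ra .
\end{equation}
Inner products are linear in the second argument. The subword with positions in a set $I$ is $X_I$. A word is \emph{localised} in an open set $O\subset\Sp$ if every $\Sigma(f_i)$ lies in $O$. Our axioms are the following.

\begin{itemize}
\item[\bf A1.] \emph{Unitarity.} The $\Phi(f)$ act on a common invariant domain in a Hilbert space $\cH$, with $\Phi(f^*)\subset\Phi(f)^*$. The domain contains a unit vector $\Omega$, and the $\Phi(X)\Omega$ span a dense subspace. The correlators $W$ are tempered distributions.
\item[\bf A2.] \emph{Covariance and positive energy.} A strongly continuous unitary representation $U$ implements \eqref{cov} and fixes $\Omega$, and $P^0\geq0$.
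\item[\bf A3.] \emph{Carroll locality.} $[\Phi(f),\Phi(f')]=0$ whenever $\Sigma(f)\cap\Sigma(f')=\emptyset$.
\item[\bf A4.] \emph{Unique vacuum.} $\ker P^0=\CC\Omega$.
\end{itemize}

From now on a \emph{Carroll CFT} means a solution of A1--A4. Axiom A3 is the notion of locality used in \cite{CDJ2}. It says nothing about two points on the same null generator. By the mean ergodic theorem, A4 says that the average of $W(XY_x)$ over time translations $x$ is always $W(X)W(Y)$. It therefore expresses, for all correlators at once, the choice of the time-dependent branch made in \cite{BBBD}.

\medskip

Replacing $\Phi(f)$ by $\Phi(f)-W(f)$ preserves the axioms, so we take one-point functions to vanish. Connected correlators $C$ are defined by
\begin{equation}\label{cum}
W(X)=\sum_{\pi}\prod_{B\in\pi}C(X_B),
\end{equation}
where $\pi$ runs over partitions of the positions of $X$. The standard facts we use about them are collected in Appendix \ref{AppA}.

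\section{Relation to 4d massless particles}\label{S3}

We now describe the structure that will emerge from the axioms. For $F\subset\Sp$ let
\begin{equation}
\cC_F=\{\omega q(z):\ \omega>0,\ z\in F\},\qquad \cC=\cC_{\Sp}.
\end{equation}
Thus $\cC$ is the future light cone without its tip. A \emph{ray} is a set $\cC_{\{z\}}$.

\medskip

A \emph{helicity space} is $K=L^2(\omega\,d\omega\,d^2z;V)$, where $V=\bigoplus_{s\in\frac12\mathbb Z}V_s$ is a separable Hilbert space of particle species. A wavefunction $\xi$ represents the vector $\int\omega\,d\omega\,d^2z\,|\omega,z,\xi(\omega,z)\ra$. The ket $|\omega,z,v\ra$ has momentum $\omega q(z)$, and our convention for the helicity $s$ is
\begin{equation}\label{wigner}
U(g)|\omega,z,v\ra=(j/|j|)^{2s}\,\big|\,|j|^2\omega,\,gz,\,v\big\ra,\qquad v\in V_s .
\end{equation}
We write $Q(F)$ for the projection onto momenta in $\cC_F$.

\medskip

For $v\in V_{-\sigma}$, a change of integration variable shows that the modified Mellin transform \cite{Banerjee}
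\begin{equation}\label{mellinstate}
\int_0^\infty d\omega\,\omega^{\D-1}e^{i\omega u}\,|\omega,z,v\ra
\end{equation}
transforms as a primary of weights $(\D,\sigma)$ acting on the vacuum. After smearing, its wavefunction is
\begin{equation}\label{mellinwave}
\omega^{\D-2}\hat f(\omega,z)\,v,\qquad \hat f(\omega,z)=\int du\,e^{i\omega u}f(u,z).
\end{equation}
If $v\neq0$, this is square integrable for all $f$ exactly when $\operatorname{Re}\D>1$.

\medskip

Let $\cF(K)$ be the symmetric Fock space, with vacuum $\Omega_0$, commutator $[a(\xi),\ad(\xi')]=\la\xi,\xi'\ra$ and second-quantised representation $\Gamma(U)$. For an operator $\rho$ on $K$, the bilinear $d\Gamma(\rho)$ is defined by $d\Gamma(\rho)\Omega_0=0$ and $[d\Gamma(\rho),\ad(\xi)]=\ad(\rho\xi)$. If $K_1,\dots,K_k\subset K$ are mutually orthogonal, multiplying polynomials in creation operators embeds $\cF(K_1)\otimes\cdots\otimes\cF(K_k)$ isometrically in $\cF(K)$.

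\medskip

By \emph{one-particle data} we mean a helicity space $K$, a dense Poincar\'e invariant subspace $K_0$, and linear maps $\eta:\cT\to K_0$ and $\rho:\cT\to\operatorname{End}K_0$ with four properties.
\begin{itemize}
\item[\bf D1.] $U(g)\eta(f)=\eta(gf)$ and $U(g)\rho(f)U(g)^{-1}=\rho(gf)$ for all Poincar\'e transformations, and $\rho(f^*)\subset\rho(f)^*$.
\item[\bf D2.] $\eta(f)$ and $\rho(f)K_0$ lie in $Q(\Sigma(f))K$.
\item[\bf D3.] For $n\geq2$ the following expression is a tempered distribution:
\begin{equation}\label{chain}
\big\la\eta(f_1^*),\,\rho(f_2)\cdots\rho(f_{n-1})\,\eta(f_n)\big\ra .
\end{equation}
\item[\bf D4.] The vectors $\rho(f_1)\cdots\rho(f_{n-1})\eta(f_n)$, $n\geq1$, span $K_0$.
\end{itemize}
Such data define operators on the algebraic Fock space over $K_0$,
\begin{equation}\label{Psi}
\Psi(f)=\ad(\eta(f))+a(\eta(f^*))+d\Gamma(\rho(f)).
\end{equation}

\section{The Reconstruction}

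\subsection{The central results}

\begin{theorem}\label{T1}
Let $\Phi$ be a Carroll CFT, and let $K\subset\cH$ be the subspace of states with momentum in $\cC$.
\begin{itemize}
\item[(a)] $K$ is a helicity space. There is a canonical unitary $J:\cH\to\cF(K)$ that sends $\Omega$ to $\Omega_0$, is the identity on $K$, and intertwines $U$ with $\Gamma(U|_K)$.
\item[(b)] There are one-particle data on $K$ such that $J\Phi(X)\Omega=\Psi(X)\Omega_0$ for every word $X$. The connected correlators are given by \eqref{chain}.
\item[(c)] For each primary, $\Phi(u,z)\Omega$ equals \eqref{mellinstate} for a unique $v\in V_{-\sigma}$. If $\operatorname{Re}\D\leq1$, then $v=0$.
\item[(d)] Conversely, any one-particle data define a Carroll CFT through \eqref{Psi}. Up to unitary equivalence this is a bijection.
\end{itemize}
\end{theorem}

Scattering involves both components of null infinity. We label $\scri^-$ antipodally, so that \eqref{cov} holds on each. A \emph{scattering pair} consists of two Carroll CFTs $\Phi^+$ and $\Phi^-$ with the same $(\cH,U,\Omega)$. No commutation relation between $\Phi^+$ and $\Phi^-$ is assumed. The mixed correlators are
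\begin{equation}
M(X,Y)=\la\Phi^+(X)\Omega,\Phi^-(Y)\Omega\ra .
\end{equation}

\begin{theorem}\label{T2}
For a scattering pair put $S=J_+J_-^{-1}$.
\begin{itemize}
\item[(a)] $S$ is a Poincar\'e invariant unitary on $\cF(K)$ that fixes the vacuum and all one-particle states.
\item[(b)] Wherever $z_1,\dots,z_m$ are distinct and $z_{m+1},\dots,z_n$ are distinct, we have, as distributions,
\begin{multline}\label{dictionary}
\big\la\Phi^+_1(u_1,z_1)\cdots\Phi^+_m(u_m,z_m)\,\Phi^-_{m+1}(u_{m+1},z_{m+1})\cdots\Phi^-_n(u_n,z_n)\big\ra\\
=\prod_{i=1}^n\int_0^\infty d\omega_i\,\omega_i^{\D_i-1}e^{-i\epsilon_i\omega_iu_i}\;
\big\la\{\omega_i,z_i,\tilde v_i\}_{i\leq m}\big|\,S\,\big|\{\omega_i,z_i,v_i\}_{i>m}\big\ra .
\end{multline}
Here $\epsilon_i=1$ for $i\leq m$ and $\epsilon_i=-1$ otherwise. The vectors $v_i\in V_{-\sigma_i}$ and $\tilde v_i\in V_{\sigma_i}$ are those that Theorem \ref{T1}(c) assigns to the $i$th field and to its adjoint.
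\item[(c)] Every operator with the properties in (a), on the Fock space of any helicity space, arises from a scattering pair.
\item[(d)] $S=1$ if and only if
\begin{equation}\label{mixfact}
M(X_1X_2,Y_1Y_2)=M(X_1,Y_1)\,M(X_2,Y_2)
\end{equation}
whenever $X_i$ and $Y_i$ are localised in $O_i$ and $O_1\cap O_2=\emptyset$. In particular, $S=1$ if $\Phi^+$ and $\Phi^-$ together form a single Carroll CFT.
\end{itemize}
\end{theorem}

Equation \eqref{dictionary} is the proposal of \cite{BBBD}. The last sentence of (d) is the obstruction studied in \cite{CDJ2,Landau}. What we add to it is that the Fock space and the $S$-matrix need not be assumed.

\medskip

The rest of this section proves both theorems. The exclusion of continuous spin is deferred to Appendix \ref{AppB}.

\subsection{Correlation functions and the two branches}

Let $E$ be the joint spectral measure of $P$. Put $E_0=E(\{0\})$, $E_1=E(\cC)$, $K=E_1\cH$ and $Q(F)=E(\cC_F)$. By A2 and Lorentz covariance, $E$ is supported in the closed solid future cone. Hence $E_0$ projects onto $\ker P^0$.

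\begin{lemma}\label{Lfact}
Assume A1--A3. If $X$ and $Y$ are localised in disjoint open sets, then
\begin{equation}\label{branch}
W(XY)=\la\Phi(X^*)\Omega,E_0\Phi(Y)\Omega\ra .
\end{equation}
If A4 also holds, then $W(XY)=W(X)W(Y)$, and the connected $n$-point function is supported on the diagonal $z_1=\cdots=z_n$.
\end{lemma}

\begin{proof}
Time translation preserves angular supports. So A3 gives, for all $t$,
\[
\la\Phi(X^*)\Omega,e^{itP^0}\Phi(Y)\Omega\ra=\la\Phi(Y^*)\Omega,e^{-itP^0}\Phi(X)\Omega\ra .
\]
The two sides are Fourier transforms of finite measures on $[0,\infty)$ and $(-\infty,0]$. These measures are equal, so both are concentrated at zero. This proves \eqref{branch}, and A4 turns it into a product.

Now take a point at which the $z_i$ are not all equal. They can be shared between two disjoint open sets, each containing at least one of them. For product test functions supported near this point, the correlator of every subword factorises accordingly. Hence $C$ vanishes there by fact F1 of Appendix \ref{AppA}.
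\end{proof}

The right side of \eqref{branch} is unchanged if $Y$ alone is translated. So even with a degenerate vacuum, a correlator is independent of $u_i$ wherever $z_i$ differs from all the other points. This extends the two branches of \cite{BBBD} to any multiplicity in a local theory. From here on we assume A4.

\subsection{Connected correlators as inner products}

We use two elementary properties of the light cone.

\begin{itemize}
\item[\bf G1.] \emph{$E$ vanishes on every ray.} Suppose the momentum of $\psi$ lies on one ray. Then $U(g)\psi\perp\psi$ for every rotation $g$ that moves the ray. Such rotations come arbitrarily close to the identity, so $\psi=0$.
\item[\bf G2.] \emph{Let $k\geq2$ finite complex measures be concentrated on $\cC$, with total variations vanishing on every ray. Then their convolution vanishes on all Borel subsets of $\cC\cup\{0\}$.} Indeed, a sum of future null vectors is non-zero, and it is null only if they all lie on one ray. That set has product measure zero by Fubini's theorem.
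\end{itemize}

For any words $X,Y$ define the finite complex measure
\begin{equation}
\mu_{X,Y}(\cdot)=\la\Phi(X)\Omega,E(\cdot)\Phi(Y)\Omega\ra,\qquad\text{so that}\quad W(X^*Y_x)=\int e^{ip\cdot x}\,d\mu_{X,Y}(p).
\end{equation}

\begin{lemma}\label{Lmeas}
Let $X,Y$ be non-empty words, and let $F$ be the intersection of the angular supports of the letters of $Y$. Then
\begin{equation}
C(X^*Y_x)=\int e^{ip\cdot x}\,d\nu_{X,Y}(p)
\end{equation}
for a finite complex measure $\nu_{X,Y}$ concentrated on $\cC_F$. Its total variation vanishes on every ray.
\end{lemma}

\begin{proof}
A block $B$ of positions in $X^*Y$ selects subwords $X_B$ and $Y_B$, one of which may be empty. By the inversion formula \eqref{mobius}, the required measure is
\begin{equation}\label{nu}
\nu_{X,Y}=\sum_{\pi=\{B_1,\dots,B_k\}}(-1)^{k-1}(k-1)!\;\mu_{X_{B_1},Y_{B_1}}*\cdots*\mu_{X_{B_k},Y_{B_k}} .
\end{equation}
It is finite and supported in the closed solid future cone.

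Let $R$ be a ray together with the origin. If a sum of vectors in the solid cone lies in $R$, then so does each summand. By G1 and A4, the restriction of $\mu_{X_B,Y_B}$ to $R$ is $\overline{W(X_B)}\,W(Y_B)\,\delta_0$. The restriction of \eqref{nu} to $R$ is therefore $\delta_0$ times a mixed cumulant of factorised moments. This is zero by F1. So $\nu_{X,Y}$ vanishes on every ray and at the origin.

It remains to locate the support. Let $\theta\in C_c^\infty(\R^4)$ have support disjoint from the closed set $\Lambda=\{\omega q(z):\omega\in\R,\ z\in F\}$. Write $\theta(p)=\int d^4x\,\tilde\theta(x)e^{ip\cdot x}$, and regard $Y$ as a test function of several points. Then
\[
\int\theta\,d\nu_{X,Y}=C(X^*\otimes Y^\theta),\qquad Y^\theta=\int d^4x\,\tilde\theta(x)\,Y_x .
\]
The last integral converges in the test function topology, since the seminorms of $Y_x$ grow polynomially in $x$. Fourier transformation in all the $u_i$ gives
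\[
\widehat{Y^\theta}(\{\omega_i,z_i\})=\theta\Big(\sum_i\omega_iq(z_i)\Big)\,\hat Y(\{\omega_i,z_i\}).
\]
Consider a point with all $z_i=z$. If $z\notin F$, the second factor vanishes near it. If $z\in F$, then $\sum_i\omega_iq(z)\in\Lambda$ and the first factor vanishes near it. So $Y^\theta$ vanishes on the diagonal with all its derivatives. Lemma \ref{Lfact} and fact F2 give $\int\theta\,d\nu_{X,Y}=0$. Hence $\nu_{X,Y}$ is supported in $\Lambda$. As it lives in the future cone and has no mass at the origin, it is concentrated on $\cC_F$.
\end{proof}

Unitarity matters here because it makes $\nu_{X,Y}$ a measure. A measure can be restricted to the light cone, whatever derivatives of delta functions appear in position space.

\medskip

For non-empty words, define $\eta(X)\in K$ recursively in the length by
\begin{equation}\label{etadef}
E_1\Phi(X)\Omega=\sum_{I\neq\emptyset}W(X_{I^c})\,\eta(X_I).
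\end{equation}
The coefficient of $\eta(X)$ is $W(\emptyset)=1$, so the recursion has a unique solution. The map $\eta$ is multilinear and satisfies $U(g)\eta(X)=\eta(gX)$. By A1 its values span a dense subspace $K_0\subset K$.

\begin{lemma}\label{Lpos}
For all non-empty words,
\begin{equation}\label{pos}
C(X^*Y)=\la\eta(X),\eta(Y)\ra .
\end{equation}
Moreover,
\begin{equation}\label{direction}
\eta(f_1\cdots f_n)\in Q\big(\Sigma(f_1)\cap\cdots\cap\Sigma(f_n)\big)K .
\end{equation}
\end{lemma}

\begin{proof}
Expand $W(X^*Y_x)$ by \eqref{cum}. Call a block mixed if it meets both $X^*$ and $Y_x$. Unmixed blocks do not depend on $x$, and each mixed block is the Fourier transform of a measure from Lemma \ref{Lmeas}. Thus $\mu_{X,Y}$ is a linear combination of convolutions of such measures, with one factor for each mixed block.

Evaluate this identity on $\cC$. Partitions with no mixed block give multiples of $\delta_0$ and drop out. Those with two or more mixed blocks drop out by G2. Summing the rest over their unmixed blocks, we find
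\[
\la\Phi(X)\Omega,E_1\Phi(Y)\Omega\ra=\sum_{I,I'\neq\emptyset}\overline{W(X_{I^c})}\;W(Y_{I'^c})\;C\big((X_I)^*Y_{I'}\big).
\]
By \eqref{etadef}, the same equation holds with $C((X_I)^*Y_{I'})$ replaced by $\la\eta(X_I),\eta(Y_{I'})\ra$. Induction on the total length of $X$ and $Y$ gives \eqref{pos}.

It follows that $\la\eta(X),U(x)\eta(X)\ra=C(X^*X_x)$. So the spectral measure of $\eta(X)$ is $\nu_{X,X}$, and Lemma \ref{Lmeas} gives \eqref{direction}.
\end{proof}

Define $\rho(f)\eta(X)=\eta(fX)$. By \eqref{pos},
\begin{equation}
\la\eta(Y),\eta(fX)\ra=C(Y^*fX)=\la\eta(f^*Y),\eta(X)\ra .
\end{equation}
Hence $\rho(f)$ is a well-defined linear map on $K_0$, and $\rho(f^*)\subset\rho(f)^*$. Properties D1 and D4 are now immediate, and D2 follows from \eqref{direction}. Equation \eqref{pos} identifies \eqref{chain} with $C(f_1\cdots f_n)$, which gives D3. Appendix \ref{AppB} uses Lemmas \ref{Lfact} and \ref{Lpos} to show that $K$ is a helicity space. We have therefore obtained one-particle data.

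\subsection{The Fock space}\label{SFock}

The next computation is the usual one for infinitely divisible states \cite{Araki,Schurmann}. We claim that the operators \eqref{Psi} satisfy
\begin{equation}\label{wick}
\Psi(X)\Omega_0=\sum_\pi\prod_{B\in\pi}\Big[C(X_B)+\ad\big(\eta(X_B)\big)\Big]\,\Omega_0 .
\end{equation}
To prove it by induction, apply $\Psi(f)$ to the right side. The creation term adds the block $\{f\}$, for which $C(f)=0$. The operator $a(\eta(f^*))+d\Gamma(\rho(f))$ annihilates $\Omega_0$, and its commutator with the factor belonging to $B$ is $C(fX_B)+\ad(\eta(fX_B))$. It thus attaches $f$ to each existing block in turn. Every partition of $fX$ arises exactly once.

\medskip

The vacuum component of \eqref{wick} is $W(X)$. So $\Psi$ and $\Phi$ have the same correlators, and
\begin{equation}
J\,\Phi(X)\Omega=\Psi(X)\Omega_0
\end{equation}
defines an isometry $\cH\to\cF(K)$. By D1 it intertwines $U$ with $\Gamma(U|_K)$, and hence also their spectral projections. By G1 and G2, the spectral projection for $\cC$ on $\cF(K)$ is the projection onto one-particle states. The one-particle component of \eqref{wick} is exactly the right side of \eqref{etadef}. Therefore $J$ is the identity on $K$.

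\medskip

We must still show that $J$ is onto. For open $O\subset\Sp$, let $\cH(O)$ be the closed span of the $\Phi(X)\Omega$ with $X$ localised in $O$.

\begin{lemma}\label{Lloc}
We have $Q(O)K\subset\cH(O)$ and $J\cH(O)\subset\cF(Q(O)K)$. If $X_1,\dots,X_k$ are localised in pairwise disjoint open sets, then
\begin{equation}\label{tensor}
J\Phi(X_1\cdots X_k)\Omega=J\Phi(X_1)\Omega\otimes\cdots\otimes J\Phi(X_k)\Omega .
\end{equation}
\end{lemma}

\begin{proof}
The second inclusion follows from \eqref{wick} and \eqref{direction}. A block that meets two different $X_i$ has $C=0$ by Lemma \ref{Lfact} and $\eta=0$ by \eqref{direction}. So the sum \eqref{wick} factorises, which is \eqref{tensor}.

For the first inclusion, note that $\cH(O)$ is closed and translation invariant. All the spectral projections of $P$ therefore preserve it. By \eqref{etadef} and induction, it contains $\eta(X)$ for every $X$ localised in $O$.

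Fix a compact set $F\subset O$. Choose $\delta>0$ so that every set of diameter at most $2\delta$ that meets $F$ lies in $O$. By a smooth partition of unity on $\Sp$, any $\eta(X)$ is a finite sum of vectors $\eta(X')$ in which each letter has angular support of diameter at most $\delta$. If $Q(F)\eta(X')\neq0$, then by \eqref{direction} all these supports contain a common point of $F$. In that case $X'$ is localised in $O$, and $Q(F)\eta(X')\in\cH(O)$. Thus $Q(F)K\subset\cH(O)$. Now let $F$ increase to $O$.
\end{proof}

The range of $J$ is closed. By \eqref{tensor} it contains $J\cH(O_1)\otimes\cdots\otimes J\cH(O_k)$ for disjoint $O_i$. By the first inclusion of the lemma, it then contains all vectors
\begin{equation}\label{total}
\ad(\xi_1)\cdots\ad(\xi_k)\Omega_0,\qquad \xi_i\in Q(O_i)K,\quad O_i\ \text{open and pairwise disjoint}.
\end{equation}
These span a dense subspace of the $k$-particle space. Indeed, by G1 and Fubini's theorem, $Q^{\otimes k}$ vanishes on the subset of $(\Sp)^k$ where two directions coincide. The complement of that subset is a countable union of products $O_1\times\cdots\times O_k$ of disjoint open sets. Hence $J$ is unitary. This proves parts (a) and (b) of Theorem \ref{T1}.

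\medskip

For part (d), start from any one-particle data. Define $C$ by \eqref{chain}, with $C(f)=0$, and put $\eta(f_1\cdots f_n)=\rho(f_1)\cdots\rho(f_{n-1})\eta(f_n)$. The proof of \eqref{wick} is unchanged. So $\Psi$ has tempered correlators with connected parts $C$. Axioms A1, A2 and A4 then hold on the subspace generated from $\Omega_0$. For locality we compute
\begin{multline}
[\Psi(f),\Psi(f')]=\la\eta(f^*),\eta(f')\ra+\ad\big(\rho(f)\eta(f')\big)+a\big(\rho(f'^*)\eta(f^*)\big)\\
+d\Gamma\big(\rho(f)\rho(f')\big)-(f\leftrightarrow f').
\end{multline}
By D2 and the adjoint relation in D1, $\rho(f)$ annihilates every vector of $K_0$ orthogonal to $Q(\Sigma(f))K$. Every term therefore vanishes when the angular supports are disjoint, which is A3.

Finally, A1 shows that $W$ determines a theory up to unitary equivalence. Likewise D4 shows that $C$ determines one-particle data up to unitary equivalence. Since $W$ and $C$ determine each other, the two constructions are mutually inverse.

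\subsection{The Mellin basis}

We turn to part (c). By \eqref{wick}, $\Phi(f)\Omega=\eta(f)$. Fix a primary and a unit vector $w\in V_s$. The map $f\mapsto\la w,\eta(f)(\omega,z')\ra_V$ is continuous into $L^2$. It therefore has a distributional kernel $k(\omega,z';u,z)$ on the region $\omega>0$, $z,z'\in\CC$.

Translation covariance reads
\begin{equation}
q^\mu(z)\,\p_uk=i\omega\,q^\mu(z')\,k .
\end{equation}
Since $q^0+q^3=2$, this gives $\p_uk=i\omega k$. The components $\mu=1,2$ then give $(z-z')k=(\bar z-\bar z')k=0$. Using also covariance under $z\to z+b$, we obtain
\begin{equation}
k=\kappa(\omega)\,e^{i\omega u}\,\delta^2(z-z')
\end{equation}
for a distribution $\kappa$ on $(0,\infty)$. Comparing \eqref{cov} with \eqref{wigner} for $g=\operatorname{diag}(1/d,d)$ gives
\begin{equation}
(d/|d|)^{2s+2\sigma}\,\kappa\big(\omega/|d|^2\big)=|d|^{4-2\D}\,\kappa(\omega)\qquad\text{for all }d\neq0 .
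\end{equation}
So $\kappa$ is a multiple of $\omega^{\D-2}$, and it vanishes unless $s=-\sigma$.

Letting $w$ run over a basis, we get \eqref{mellinwave} for test functions compactly supported in the chart. The components of $v$ are square summable because $\eta(f)\in K$. Continuity and \eqref{direction} extend the formula to all $f$. Choosing $f$ with $\hat f(0,z)\not\equiv0$ shows that $v=0$ if $\operatorname{Re}\D\leq1$. This completes the proof of Theorem \ref{T1}. \qed

\medskip

As a check, define
\begin{equation}\label{G}
G_\alpha(u)=\int_0^\infty d\omega\,\omega^{\alpha-3}e^{-i\omega u}=\frac{\Gamma(\alpha-2)}{\big(i(u-i0)\big)^{\alpha-2}} .
\end{equation}
The two-point function is $\la\tilde v_1,v_2\ra\,G_{\D_1+\D_2}(u_{12})\,\delta^2(z_{12})$, and it vanishes unless $\sigma_1+\sigma_2=0$. This is the delta-function branch of \cite{BBBD}.

\medskip

The bound on $\D$ agrees with the finding of \cite{FPT} that the subtracted two-point function of the $\D=\frac12$ scalar does not define a state. Radiative fields with $\D=1$ enter our setting through $\p_u\Phi$, which is a primary of dimension $2$.

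\subsection{The $S$-matrix}

We now prove Theorem \ref{T2}.

\medskip

(a) The space $K=E_1\cH$ depends only on $U$, so it is common to the two theories. The claim follows from Theorem \ref{T1}(a). We also have
\begin{equation}\label{MS}
M(X,Y)=\la\Psi^+(X)\Omega_0,\,S\,\Psi^-(Y)\Omega_0\ra .
\end{equation}
Both families of vectors span dense subspaces, so this relation determines $S$.

\medskip

(b) Suppose the letters of a word have pairwise disjoint angular supports. Then only the partition into singletons survives in \eqref{wick}, and
\begin{equation}
\Psi^\pm(f_1\cdots f_k)\Omega_0=\ad\big(\eta^\pm(f_1)\big)\cdots\ad\big(\eta^\pm(f_k)\big)\Omega_0 .
\end{equation}
Insert this in \eqref{MS} with $X=(f_1\cdots f_m)^*$ and $Y=f_{m+1}\cdots f_n$, and use Theorem \ref{T1}(c). The adjoint of a primary has weights $(\bar\D,-\sigma)$, so each outgoing bra carries the factor $\omega^{\D-1}e^{-i\omega u}$. This is \eqref{dictionary} smeared with product test functions. These determine a distribution on the stated open set.

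\medskip

(c) Given $K$ and $S$, choose an orthonormal basis of $V$ made of vectors of definite helicity. For each basis vector take the free primary $\int d\omega\,\omega\,e^{i\omega u}\ad(\omega,z,v)$, which has $\D=2$, together with its adjoint. These form a Carroll CFT $\Phi^-$ on $\cF(K)$ with $\rho=0$ and $J_-=1$.

Put $\Phi^+=S^{-1}\Phi^-S$, which is again a Carroll CFT. Since $E_1S^{-1}=E_1$, definition \eqref{etadef} gives $\eta^+=\eta^-$. Hence $J_+\Phi^+(X)\Omega_0=\Phi^-(X)\Omega_0=S\,\Phi^+(X)\Omega_0$, and so $J_+J_-^{-1}=S$.

\medskip

(d) If $S=1$, then \eqref{mixfact} follows from \eqref{MS} and Lemma \ref{Lloc}.

Conversely, assume \eqref{mixfact}. By induction it holds for any number of disjoint sets. By \eqref{tensor} and continuity,
\[
\la\psi_1\otimes\cdots\otimes\psi_k,\;S(\chi_1\otimes\cdots\otimes\chi_k)\ra=\prod_i\la\psi_i,S\chi_i\ra
\]
for all $\psi_i\in J_+\cH^+(O_i)$ and $\chi_i\in J_-\cH^-(O_i)$. Lemma \ref{Lloc} allows the choice $\psi_i=\chi_i\in Q(O_i)K$, and $S$ fixes such vectors. So $\la\Xi,S\Xi\ra=\|\Xi\|^2$ for every $\Xi$ of the form \eqref{total}. Since $S$ is unitary, $S\Xi=\Xi$, and by density $S=1$.

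If the two families form a single Carroll CFT, then A3 gives $M(X_1X_2,Y_1Y_2)=W(X_1^*Y_1X_2^*Y_2)$. Lemma \ref{Lfact} turns this into \eqref{mixfact}. \qed

\section{A non-Gaussian Carrollian scalar field}

One might expect the axioms to force $\rho=0$, so that every primary is a free field. The following example shows that the bilinear term in Theorem \ref{T1} cannot be dropped. It is a conformal relative of the ultralocal models of \cite{Klauder}.

\subsection*{The field}

Take one particle of helicity zero, with $[a(\omega,z),\ad(\omega',z')]=\omega^{-1}\delta(\omega-\omega')\delta^2(z-z')$. Let
\begin{equation}
\phi_\gamma(u,z)=\int_0^\infty d\omega\,\omega^{\gamma-1}e^{-i\omega u}a(\omega,z).
\end{equation}
For real $\gamma>1$ and real $\lambda\neq0$, consider the Hermitian field
\begin{equation}\label{example}
\Phi=\phi_{2\gamma}+\phi_{2\gamma}^\dagger+\lambda\,\phi_\gamma^\dagger\phi_\gamma .
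\end{equation}
All three terms have dimension $\D=2\gamma$, so $\lambda$ is dimensionless. The precise definition is \eqref{Psi}, with $\eta(f)=\omega^{2\gamma-2}\hat f$ and
\begin{equation}
(\rho(f)\xi)(\omega,z)=\lambda\,\omega^{\gamma-2}\int_0^\infty d\omega'\,\omega'^{\,\gamma-1}\,\hat f(\omega-\omega',z)\,\xi(\omega',z).
\end{equation}

To check D1--D4, consider wavefunctions bounded by $c_N(p^0)^{\gamma-2}(1+p^0)^{-N}$ for every $N$. This class is Poincar\'e invariant and contains every $\eta(f)$. It is preserved by $\rho(f)$, because $\hat f$ decreases rapidly and $\omega'^{\,2\gamma-3}$ is integrable at zero. The new constants $c_N$ are controlled by the old ones and by seminorms of $f$, which gives D3.

Property D2 is manifest. For D1, note that
\begin{equation}
\la\xi',\rho(f)\xi\ra=\lambda\int du\,d^2z\;f\;\overline{\xi'_\gamma}\;\xi_\gamma,\qquad
\xi_\gamma(u,z)=\int_0^\infty d\omega\,\omega^{\gamma-1}e^{-i\omega u}\xi(\omega,z),
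\end{equation}
and that $\xi_\gamma$ transforms as a scalar of dimension $\gamma$. Finally, let $K_0$ be the span in D4. It is dense because the $\eta(f)$ already are. By Theorem \ref{T1}(d), the field \eqref{example} defines a Carroll CFT.

\subsection*{The $n$-point functions}

Each link of the chain \eqref{chain} contributes one factor \eqref{G}. With $u_{ij}=u_i-u_j$, we find for every $n\geq3$
\begin{equation}\label{npt}
\la\Phi\cdots\Phi\ra_{\rm conn}=\lambda^{n-2}\,G_{3\gamma}(u_{12})\,\Big[\prod_{i=2}^{n-2}G_{2\gamma}(u_{i,i+1})\Big]\,G_{3\gamma}(u_{n-1,n})\,\prod_{i=1}^{n-1}\delta^2(z_i-z_{i+1}).
\end{equation}
No closed loop of contractions occurs, so there is no factor $\delta^2(0)$ of the kind met in \cite{CJPRRS,CDJ1}. The correlators are invariant under all supertranslations. For $\D=4$ the three-point function is
\begin{equation}
\la\Phi\Phi\Phi\ra=\frac{36\,\lambda\;\delta^2(z_{12})\,\delta^2(z_{23})}{(u_{12}-i0)^4\,(u_{23}-i0)^4}.
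\end{equation}
The vanishing of time-dependent three-point functions stated in \cite{BBBD} thus holds only away from coincident directions. Collinear terms of this form are known solutions of the Ward identities \cite{BDD,Nguyen}. Equation \eqref{npt} completes one of them to a positive family of correlators of every order.

\medskip

This non-Gaussianity is not a bulk interaction. The coupling $\lambda$ changes the field but leaves the particles and the Poincar\'e generators as they are.

\section{Discussions}

We have classified unitary, local Carrollian CFTs with positive energy and a unique vacuum. Each is a theory of 4d massless particles, and a pair of them on one Hilbert space computes an $S$-matrix in the modified Mellin basis. The result plays the role on $\scri$ that Buchholz's collision theory \cite{Buchholz} plays in Minkowski space. There, asymptotic Fock spaces are built from local bulk fields. Here no bulk field is assumed.

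\medskip

Theorem \ref{T1} also shows that such a theory contains no stable massive particle. On the $k$-particle space with $k\geq2$, the equation $(p_1+\cdots+p_k)^2=m^2$ has at most one solution $\omega_1$ for almost every value of the other variables. It therefore defines a set of measure zero, and $P^2$ has no positive eigenvalue. Any description of massive particles at null infinity, a subject of current work \cite{Zheng,CHLM}, has to use other kinds of fields or relax one of A1--A4.

\medskip

The scope of the result has three limits. First, we treated commuting fields only, and not fermions. Second, a scattering pair assumes that each boundary generates all of $\cH$ from one vacuum. This excludes the soft sectors and vacuum degeneracy of 4d gauge theory and gravity. Equation \eqref{branch} survives without A4, but we have not classified that case. The states constructed in \cite{FPT} suggest that A1 would then need to be weakened too.

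\medskip

Third, the axioms do not select a dynamics. By Theorem \ref{T2}(c) they allow every invariant unitary that fixes the vacuum and the one-particle states. Crossing symmetry and bulk causality must therefore come from a further condition relating $\scri^+$ to $\scri^-$. By Theorem \ref{T2}(d), mutual Carroll locality is too strong for this purpose. Finding the right condition remains open.

\appendix

\section{Brief review of connected correlators}\label{AppA}

M\"obius inversion on the lattice of partitions solves \eqref{cum}:
\begin{equation}\label{mobius}
C(X)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}W(X_B).
\end{equation}
The same two formulas relate any function $m$ on the subsets of a finite set, with $m(\emptyset)=1$, to its cumulants $c$. We use two standard facts.

\medskip

\noindent{\bf F1.} \emph{If $m(B)=m(B\cap I)\,m(B\cap I^c)$ for all $B$, then $c(B)=0$ for every $B$ that meets both $I$ and $I^c$.}

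To see this, let $c'$ agree with $c$ on subsets of $I$ and on subsets of $I^c$, and vanish otherwise. Summing products of $c'$ over the partitions of $B$ gives $m(B\cap I)\,m(B\cap I^c)=m(B)$. Cumulants are unique, so $c'=c$.

\medskip

\noindent{\bf F2.} \emph{A tempered distribution on $\scri^n$ has some finite order $k$. It annihilates every test function whose derivatives of order at most $k$ vanish on its support.}

For distributions of compact support this is Theorem 2.3.3 of \cite{Hormander}. The tempered case follows by a partition of unity on the spheres and a smooth cutoff in the $u_i$, whose removal converges in the test function topology.

\section{Absence of continuous spin}\label{AppB}

The space $K$ is separable by A1, and its momentum spectral measure is concentrated on the single Lorentz orbit $\cC$. By the Wigner--Mackey theorem \cite{Wigner,Mackey}, such a representation is induced from a unitary representation $V$ of the stabiliser of a null vector. This stabiliser is the double cover of $ISO(2)$. If its null rotations act trivially on $V$, then $V$ splits into characters of the remaining circle group, and $K$ has the form \eqref{wigner}. We show that they do act trivially.

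\subsection*{An operator that raises the order of vanishing}

Consider words whose letters each belong to one primary and have angular support in $\CC$. By \eqref{direction} and a partition of unity, the closed span of the corresponding $\eta(X)$, which is translation invariant, contains $Q(F)K$ for every compact $F\subset\CC$. By G1 it is all of $K$.

By \eqref{pos}, $\eta$ is continuous in the test functions. So the $\eta(X)$ are smooth vectors for $U$, and the complexified Lie algebra acts on them through its action on test functions. A basis for this action consists of
\begin{equation}
L_n=\sum_i\Big[z_i^{n+1}\p_{z_i}+(n+1)z_i^n\big(\tfrac32-h_i+\tfrac12u_i\p_{u_i}\big)\Big],\qquad
M_{r,s}=\sum_iz_i^r\bar z_i^s\,\p_{u_i},
\end{equation}
with $n=0,\pm1$ and $r,s=0,1$, and the antiholomorphic counterparts $\bar L_n$. Define
\begin{equation}
N=M_{0,0}^2L_1-2M_{0,0}M_{1,0}L_0+M_{1,0}^2L_{-1},
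\end{equation}
and let $\bar N$ be its antiholomorphic counterpart. From $[L_n,M_{r,0}]=(r-\frac{n+1}2)M_{n+r,0}$ we get
\[
[L_1,M_{0,0}^2]-2[L_0,M_{0,0}M_{1,0}]+[L_{-1},M_{1,0}^2]=-2M_{0,0}M_{1,0}+0+2M_{0,0}M_{1,0}=0 .
\]
So $N$ is unchanged if all the $L_n$ are moved to the left. It follows that $N^*=-\bar N$ on smooth vectors.

\medskip

Let $\mathcal I_k$ be the space of test functions that vanish to order at least $k$ on the diagonal $z_1=z_2=\cdots$. All the generators preserve $\mathcal I_k$, since their vector fields are tangent to the diagonal. The operator $M_{1,0}-z_1M_{0,0}=\sum_i(z_i-z_1)\p_{u_i}$ maps $\mathcal I_k$ into $\mathcal I_{k+1}$. Up to operators with this raising property, $N$ therefore equals $M_{0,0}^2$ times
\[
L_1-2z_1L_0+z_1^2L_{-1}=\sum_i\Big[(z_i-z_1)^2\p_{z_i}+2(z_i-z_1)\big(\tfrac32-h_i+\tfrac12u_i\p_{u_i}\big)\Big].
\]
This operator also maps $\mathcal I_k$ into $\mathcal I_{k+1}$. Hence so does $N$, and likewise $\bar N$.

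\subsection*{The null rotations act trivially}

Put $A=N^*N$. By \eqref{pos}, Lemma \ref{Lfact} and F2,
\[
\la\eta(X),A^k\eta(X)\ra=(-1)^k\,C\big(X^*\otimes(\bar NN)^kX\big)=0
\]
for all large $k$. As $A$ is symmetric, $\la\eta(X),A^{2m}\eta(X)\ra=0$ implies $A^m\eta(X)=0$. Starting from a large power of $2$ and halving repeatedly, we reach $\la\eta(X),A\eta(X)\ra=0$. Thus $N\eta(X)=0$.

So $N$ vanishes on a dense set of smooth vectors. Taking adjoints, $\bar N$ vanishes on all smooth vectors, and then so does $N$.

\medskip

In the induced representation, take a smooth compactly supported section $\xi$ whose value at $p=\omega q(w)$ is a prescribed smooth vector of the fibre. At this point $M_{0,0}$ and $M_{1,0}$ act as multiplication by $-i\omega$ and $-i\omega w$. Therefore
\[
0=(N\xi)(p)=-\omega^2\,\big((L_1-2wL_0+w^2L_{-1})\,\xi\big)(p),
\]
and similarly for $\bar N$. The element $L_1-2wL_0+w^2L_{-1}$ has vector field $(z-w)^2\p_z$ on the sphere. Together with its conjugate it spans the complexified algebra of null rotations that fix $p$. These act on $\xi(p)$ through the representation $V$. They therefore annihilate every smooth vector of $V$, and the null rotations act trivially. \qed

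\end{document}
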